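\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\id}{\mathrm{id}}

\title[A local proof of the Poddar--Thakur theorem]
{A local proof of the Poddar--Thakur theorem\\
on complex structures on principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a compact Lie group with a left-invariant complex structure.
Poddar and Thakur proved that a principal $K$-bundle over a complex manifold
is a holomorphic fibre bundle with fibre $K$, provided that the associated
$K_\C$-bundle is holomorphic. Their proof first presents $K$ as a quotient of
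$K_\C$ by a closed complex subgroup. We show that this global step can be
omitted. The inverse function theorem gives a holomorphic retraction of a
neighbourhood of $K$ in $K_\C$ onto $K$, and this retraction gives the local
trivializations and their inverses explicitly.
\end{abstract}

\maketitle

\section{The theorem and its known proofs}

A \emph{left-invariant complex structure} $J$ on a Lie group $K$ makes $K$ a
complex manifold on which left translations are holomorphic. Samelson
\cite{Sam} and Wang \cite{Wang} showed that every even-dimensional compact Lie
group has one. We write $\fk$ and $\fg$ for the Lie algebras of $K$ and $G$.
Neither group is assumed to be connected.

\begin{theorem}
Let $K$ be a compact Lie group with a left-invariant complex structure $J$.
Let $G$ be a complex Lie group containing $K$ as a Lie subgroup, with
$\fg=\fk\oplus i\fk$. Let $P\to M$ be a smooth principal $K$-bundle over a
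complex manifold, and suppose that $Q=P\times_K G$ has the structure of a
holomorphic principal $G$-bundle.

Then $P$ has a complex structure for which $P\to M$ is a holomorphic fibre
bundle with fibre $(K,J)$. If $K$ is abelian, then $P$, with its given
$K$-action, is a holomorphic principal $K$-bundle.
\end{theorem}

When $G$ is the complexification $K_\C$, this is the main theorem of Poddar and
Thakur \cite[Theorem~3.3]{PT}. It gives a common generalization of the
Samelson--Wang and Calabi--Eckmann manifolds.

\subsection*{Known proofs}
Let $\fl\subset\fk\otimes\C$ be the subalgebra of $(0,1)$-vectors of $J$, and
let $L\subset K_\C$ be the corresponding connected subgroup. I know of three
routes to the theorem.

\begin{enumerate}
\item[(A)] \emph{Structure theory.} Poddar and Thakur prove that $L$ is closed
and that $K\to K_\C/L$ is biholomorphic, and then identify $P$ with $Q/L$
\cite[Propositions~2.1 and~3.1]{PT}. They use Pittie's classification of the
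subalgebras $\fl$ \cite{Pit}, the structure of Borel subgroups, and lemmas from
\cite{LMN} on subgroups of $(\C^*)^n$. Disconnected groups need a further
argument. Seade \cite[\S2.4]{Sea} has recently given a short proof of the unique
factorization $K_\C=LK$ for connected $K$. It starts from the root-space
description of $\fl$ and uses the polar decomposition and a covering argument.

\item[(B)] \emph{The automorphism group.} By the Bochner--Montgomery theorem
\cite{BM}, $\operatorname{Aut}(K,J)$ is a complex Lie group acting
holomorphically on $K$. The universal property of $K_\C$ then extends left
translation to a holomorphic action of $K_\C$ on $K$; see \cite[\S4]{Jah}, and
compare \cite[\S2]{LMN} and \cite[\S3]{IK}. So $P\cong Q\times_{K_\C}K$ is an
associated holomorphic bundle. This is the shortest argument I can assemble
from the literature, but its work is done by the two quoted results.

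\item[(C)] \emph{Connections.} A connection with curvature of type $(1,1)$
defines an almost complex structure on $P$, which is integrable by the
Newlander--Nirenberg theorem; compare \cite[\S4]{PT}. This makes $P\to M$ a
holomorphic submersion. Local triviality needs a further argument, such as the
Fischer--Grauert theorem \cite{FG}.
\end{enumerate}

\subsection*{What is new}
The contribution is a proof that uses only an arbitrarily small neighbourhood of
$K$ in $G$. The intermediate results in (A)--(C) are neither quoted nor
reproved. We never need $L$ to be closed, or $K\cap L$ to be trivial, or $G$ to
act on $K$. Indeed, the proof applies in cases where all three statements are
false (Remark~\ref{rem:false}).

Apart from the inverse function theorem and point-set topology, we use one
textbook fact: \emph{every Lie subalgebra of the Lie algebra of a Lie group is
the Lie algebra of a connected immersed Lie subgroup}
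\cite[Theorem~19.26]{Lee}.

The idea that a transversal to a holomorphic foliation inherits a complex
structure is classical \cite{Hae,Mee}, and the transversality of $P$ to the
$L$-orbits is already used in \cite{PT}. Our trivializations slide one
transversal onto another along these orbits, as in the usual construction of
holonomy. The point I have not found in the literature is that a short slide,
with the inverse given by \eqref{eq:inverse} below, proves the whole theorem.

\section{The proof}

We denote translation of tangent vectors by juxtaposition. For example,
$g\xi h\in T_{gh}G$ for $g,h\in G$ and $\xi\in\fg$. Recall that a smooth map
between complex manifolds is holomorphic if and only if its differential is
complex linear at each point.

The map
\[
 \rho\colon\fg\to(\fk,J),\qquad \rho(X+iY)=X+JY\quad(X,Y\in\fk),
\]
is complex linear and is the identity on $\fk$. So $\fg=\fk\oplus\fl$ over $\R$,
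where $\fl=\ker\rho=\{X+iJX: X\in\fk\}$. The complex subspace $\fl$ consists of
the left-invariant $(0,1)$-vector fields on the complex manifold $K$, so it is a
subalgebra. Let $L\subset G$ be the connected immersed subgroup with Lie algebra
$\fl$, with its own Lie group topology.

\begin{lemma}
There is an open neighbourhood $V=V^{-1}$ of $1$ in $L$ such that multiplication
maps $K\times V$ diffeomorphically onto an open set $N=KV\subset G$. The
retraction
\[
 r\colon N\to (K,J),\qquad r(kv)=k,
\]
is holomorphic, and $dr(g\fl)=0$ for every $g\in N$.
\end{lemma}

\begin{proof}
The differential of the multiplication map $\mu\colon K\times L\to G$ at $(k,v)$
is
\begin{equation}\label{eq:dmu}
 (kX,\,Zv)\longmapsto k(X+Z)v\qquad(X\in\fk,\ Z\in\fl).
\end{equation}
So $\mu$ is a local diffeomorphism. Being compact, $K$ has the subspace
topology. Hence $\mu$ is injective on $(K\cap O)\times V$ for some open
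neighbourhoods $O\subset G$ and $V\subset L$ of $1$. Shrink $V$ so that
$V=V^{-1}$ and $VV\subset O$.

Suppose that $kv=k'v'$ with $k,k'\in K$ and $v,v'\in V$. Then
$c=k'^{-1}k=v'v^{-1}$ lies in $K\cap O$, and $\mu(c,v)=\mu(1,v')$. So $c=1$ and
$v=v'$. Thus $\mu$ is injective on $K\times V$, which proves the first claim.

By \eqref{eq:dmu}, we have $dr(k\xi v)=k\rho(\xi)$ for all $\xi\in\fg$.
Translations of $G$ and left translations of $K$ are biholomorphic, and $\rho$
is complex linear. So $dr$ is complex linear. Finally, since $V$ is open in $L$,
we have $r(gl)=r(g)$ for all $l\in L$ near $1$. So $dr(g\fl)=0$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Regard $P$ as a submanifold of $Q$ by $p\mapsto[p,1]$.

\smallskip\noindent\emph{Step 1: trivializations.}
Fix $x_0\in M$. Over an open neighbourhood $U$ of $x_0$, choose a holomorphic
principal bundle trivialization $Q|_U=U\times G$ and a smooth section
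$x\mapsto(x,a(x))$ of $P$. Then
\[
 P|_U=\{(x,a(x)k): x\in U,\ k\in K\}.
\]
After composing the trivialization with a constant left translation, we may
assume that $a(x_0)=1$. Since $K$ is compact and $N\supset K$ is open, we can
shrink $U$ so that
\[
 a(x)K\subset N\quad\text{and}\quad a(x)^{-1}K\subset N
 \qquad\text{for all }x\in U.
\]
The holomorphic map $\id\times r\colon U\times N\to U\times K$ then restricts to
a smooth map over $U$,
\[
 \psi\colon P|_U\to U\times K,\qquad \psi(x,g)=(x,r(g)).
\]
For $k,y\in K$ and $a=a(x)$, the symmetry $V=V^{-1}$ gives
\begin{equation}\label{eq:inverse}
 r(ak)=y\iff y^{-1}ak\in V\iff k^{-1}a^{-1}y\in V\iff r(a^{-1}y)=k .
\end{equation}
So $\psi$ is a diffeomorphism, with smooth inverse
$(x,y)\mapsto\bigl(x,\,a(x)\,r(a(x)^{-1}y)\bigr)$.

\smallskip\noindent\emph{Step 2: the transition maps are holomorphic.}
For $p\in P$, let $p\fl\subset T_pQ$ be the image of $\fl$ under the
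differential of the holomorphic map $g\mapsto pg$. It is a complex subspace. A
smooth local section of $P$ identifies $P\subset Q$ locally with
$U\times K\subset U\times G$. So $\fg=\fk\oplus\fl$ gives
$T_pQ=T_pP\oplus p\fl$. Make $T_pP$ a complex vector space by the isomorphism
\begin{equation}\label{eq:tangent}
 T_pP\cong T_pQ/p\fl,
\end{equation}
which does not depend on the choices in Step~1.

Each $\psi$ is the restriction of a holomorphic map $\id\times r$ whose
differential kills $p\fl$, by the Lemma. So $d\psi_p$ is complex linear for
\eqref{eq:tangent}. Hence, for any two trivializations $\psi,\psi'$ from Step~1,
the map $\psi'\circ\psi^{-1}$ of $(U\cap U')\times K$ has complex linear
differential, and so is holomorphic. The maps $\psi$ therefore make $P$ a
complex manifold and $P\to M$ a holomorphic fibre bundle with fibre $(K,J)$.

\smallskip\noindent\emph{Step 3: the abelian case.}
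Let $K$ be abelian. In the left trivialization of $TK$, multiplication and
inversion have differentials $(X,Y)\mapsto X+Y$ and $X\mapsto-X$. So $(K,J)$ is
a complex Lie group. For $k\in K$, the complex linear map $\operatorname{Ad}_k$
is the identity on $\fk$, hence on $\fg$. So $k$ commutes with the connected
group $L$, and $r(gk)=r(g)k$ for $g\in N$. Thus the holomorphic trivializations
$\psi$ are $K$-equivariant, which means that $P$ is a holomorphic principal
$K$-bundle.
\end{proof}

\section{Two remarks}

Neither remark is needed for the proof.

\begin{remark}[The complex structure is that of Poddar and Thakur]
For $G=K_\C$, the structure in \cite{PT} is pulled back along the diffeomorphism
$P\to Q/L$. This map is the restriction of the holomorphic map $Q\to Q/L$, whose
differential kills $p\fl$. So their structure is also given by
\eqref{eq:tangent}, and their results about the complex manifold $P$ apply to
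the one constructed here.
\end{remark}

\begin{remark}[The global statements are not implicit in the proof]
\label{rem:false}
Take
\[
 G=\C^2/(\Z^2+i\Z^2),\qquad K=\R^2/\Z^2,\qquad
 Je_1=\sqrt2\,e_2,\quad Je_2=-e_1/\sqrt2 .
\]
The Theorem and its proof apply to these groups, but the key statements of (A)
and (B) fail, as follows.

No nonzero $X\in\Z^2$ has $JX\in\Z^2$, so $\fl=\{X+iJX\}$ injects into $G$. Thus
$L\cong\C$ is not compact, and so it is not closed in the compact group $G$. The
group $K\cap L$ is infinite, since it contains the class of $X+iJX$ whenever
$JX\in\Z^2$. Finally, left translation does not extend to a holomorphic action
of $G$ on $K$. Under such an action, $\exp(ie_1)$, which is the identity of $G$,
would act as translation by $Je_1\notin\Z^2$.

We allowed groups $G$ other than $K_\C$ only to make this point; no new complex
manifolds are claimed.
\end{remark}

\begin{thebibliography}{LMN}

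\bibitem[BM]{BM} S. Bochner and D. Montgomery, \emph{Groups on analytic
manifolds}, Ann. of Math. (2) \textbf{48} (1947), 659--669.

\bibitem[FG]{FG} W. Fischer and H. Grauert, \emph{Lokal-triviale Familien
kompakter komplexer Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen
Math.-Phys. Kl. II (1965), 89--94.

\bibitem[Hae]{Hae} A. Haefliger, \emph{Deformations of transversely holomorphic
flows on spheres and deformations of Hopf manifolds}, Compositio Math.
\textbf{55} (1985), 241--251.

\bibitem[IK]{IK} H. Ishida and H. Kasuya, \emph{Non-invariant deformations of
left-invariant complex structures on compact Lie groups}, arXiv:2004.02523.

\bibitem[Jah]{Jah} M. R. Jahnke, \emph{The cohomology of left-invariant elliptic
involutive structures on compact Lie groups}, arXiv:1911.13200.

\bibitem[Lee]{Lee} J. M. Lee, \emph{Introduction to Smooth Manifolds}, 2nd ed.,
Graduate Texts in Mathematics 218, Springer, 2013.

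\bibitem[LMN]{LMN} J.-J. Loeb, M. Manjar\'{\i}n and M. Nicolau, \emph{Complex and
CR-structures on compact Lie groups associated to Abelian actions}, Ann. Global
Anal. Geom. \textbf{32} (2007), 361--378; arXiv:math/0610915.

\bibitem[Mee]{Mee} L. Meersseman, \emph{A new geometric construction of compact
complex manifolds in any dimension}, Math. Ann. \textbf{317} (2000), 79--115.

\bibitem[Pit]{Pit} H. V. Pittie, \emph{The Dolbeault-cohomology ring of a compact,
even-dimensional Lie group}, Proc. Indian Acad. Sci. Math. Sci. \textbf{98}
(1988), 117--152.

\bibitem[PT]{PT} M. Poddar and A. S. Thakur, \emph{Group actions, non-K\"ahler
complex manifolds and SKT structures}, Complex Manifolds \textbf{5} (2018),
9--25; arXiv:1603.04629.

\bibitem[Sam]{Sam} H. Samelson, \emph{A class of complex-analytic manifolds},
Portugaliae Math. \textbf{12} (1953), 129--132.

\bibitem[Sea]{Sea} J. Seade, \emph{Non-abelian LVM manifolds}, arXiv:2610.25368
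(2026).

\bibitem[Wan]{Wang} H.-C. Wang, \emph{Closed manifolds with homogeneous complex
structure}, Amer. J. Math. \textbf{76} (1954), 1--32.

\end{thebibliography}

\end{document}
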